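\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sigmn}{\Sigma^{(n)}}
\newcommand{\sigmk}{\Sigma^{(k)}}
\newcommand{\sigmone}{\Sigma^{(1)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Morelli type expression and interpolation]
{On the Morelli type expression of cohomology classes and Lagrange
interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a complete simplicial fan, or multi-fan, in a lattice of
rank $n$. A theorem of Hattori expresses the intersection numbers of an
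equivariant class of degree $2k$ through those of the classes of the
$k$-dimensional cones. The coefficients are explicit rational functions of
an $(n-k+1)$-plane $E$. We derive the theorem from a dimension count: the
forms of degree $k$ on $E$ make up a space of dimension $\binom nk$, and a
maximal cone has $\binom nk$ faces of dimension $k$. Hattori's coefficients
turn out to be Lagrange interpolation coefficients. The proof uses no
induction and no relations in the cohomology ring, and it gives an
equivariant refinement. A separate short argument removes the Gorenstein
hypothesis from the cohomological form of the theorem for multi-fans.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete toric variety $X$ whose fan $\Delta$ is simplicial and
lies in a lattice $N$ of rank $n$. The orbit closures $V(\sigma)$ with
$\dim\sigma=k$ span $H_{2(n-k)}(X;\Q)$, so every class $\alpha$ in this
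group has an expression
\begin{equation}\label{eq:intro}
 \alpha=\sum_{\dim\sigma=k}\mu(\sigma)[V(\sigma)].
\end{equation}
In general it has many. For the Todd class, Danilov \cite{Dan} raised the
problem of finding coefficients $\mu(\sigma)$ that can be read off from
$\sigma$ alone. By the Riemann--Roch theorem such coefficients turn the
number of lattice points of a lattice polytope into a weighted sum of the
volumes of its faces; see \cite{Ful} Section 5.3.

Morelli \cite{Mor} found a canonical solution in which $\mu(\sigma)$ is a
rational function of an $(n-k+1)$-plane $E$ in $N_\Q=N\otimes\Q$. His tool
was the residue formula of Baum and Bott.

Pommersheim and Thomas \cite{PT} recovered Morelli's coefficients from the
ring structure on invariant cycles which Thomas \cite{Tho} had attached to a
generic flag. They present this ring by reducing monomials step by step to
square-free ones (\cite{PT} Proposition 3). By another induction they
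compute the coefficients in \eqref{eq:intro} for any monomial in the
invariant divisors (\cite{PT} Theorem 3). In the case of fans their result
already contains Corollary \ref{coro:main} below, in a different notation.

Hattori \cite{Ha1,Ha2} attached rational functions $\mu(x,J)$ to an
arbitrary equivariant class $x$, and proved the corresponding identity of
intersection numbers for all complete simplicial fans and multi-fans. The
proof in \cite{Ha1} starts from a computation with minors and a spanning
lemma for the face ring. It continues with an induction whose step has two
cases, the second of which needs a surjectivity lemma.

Our aim is to give a simpler proof of Hattori's theorem. The arguments of
\cite{PT} and \cite{Ha1} both rewrite a class repeatedly by means of linear
relations. We look instead at one maximal cone at a time, where the class is
just a form of degree $k$ in $n$ coordinates, and restrict this form to $E$.
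On $E$ the square-free monomials of degree $k$ are visibly independent, and
there are exactly enough of them to be a basis. The coordinates of the form
in this basis are the $\mu(x,J)$. Summation over the maximal cones then
gives the theorem.

The basis in question is classical in approximation theory: it is the
homogeneous version of the Lagrange basis of Chung and Yao \cite{CY} for
hyperplanes in general position. The interpolation nodes are the lines in
which $E$ meets the spans of the $k$-dimensional cones, and these lines
occur in both \cite{PT} and \cite{Ha1}. What we add is the observation that
Hattori's theorem is this interpolation formula, applied term by term in the
fixed point formula.

Section 2 fixes the notation and states the theorem for fans, together with
an equivariant refinement. The proof occupies Section 3. In Section 4 we
recall multi-fans and, for completeness, verify the known fact that the
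push-forward appearing in the statement is well defined. Section 5 gives the
theorem for multi-fans. It also shows that the cohomological version,
obtained in \cite{Ha1,Ha2} under hypotheses which ensure Poincar\'e duality,
is true for every simplicial multi-fan.

\section{Statement of main results}

We mostly keep the notation of \cite{Ha1}. Let $\Delta$ be a complete
simplicial fan in $N$, and let $M$ be the lattice dual to $N$. The cones of
$\Delta$ are indexed by a simplicial complex $\Sigma$. We write $\sigmk$ for
the set of simplices with $k$ vertices, and $v_i$ for the primitive
generator of the ray $i\in\sigmone$. For $K\in\Sigma$ let $N_K$ be the
lattice of all points of $N$ in the linear span of $\{v_i\}_{i\in K}$, let
$M_K\subset M$ be its annihilator, and put $H_K=N_K/\sum_{i\in K}\Z v_i$.

For $K\subset\sigmone$ put $x_K=\prod_{i\in K}x_i$. The equivariant
cohomology of $\Delta$ is the face ring
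\[
 H_T^*(\Delta)_\Q=\Q[x_i\mid i\in\sigmone]/(x_K\mid K\notin\Sigma),
 \qquad \deg x_i=2.
\]
An element $u\in M_\Q$ is identified with $\sum_i\la u,v_i\ra x_i$. The
quotient by the ideal which $M_\Q$ generates is written $H^*(\Delta)_\Q$,
and the image of $x$ in it is written $\bar x$.

Let $H_T^*(pt)_\Q$ be the symmetric algebra of $M_\Q$. We always regard it
as the ring of polynomial functions on $N_\Q$. For $I\in\sigmn$ let
$\{u_i^I\}_{i\in I}$ be the basis of $M_\Q$ dual to $\{v_i\}_{i\in I}$. The
ring homomorphism $\iota_I^*:H_T^*(\Delta)_\Q\to H_T^*(pt)_\Q$ sends $x_i$
to $u_i^I$ if $i\in I$, and to $0$ otherwise. It fixes each $u\in M_\Q$. The
push-forward is defined by the fixed point formula
\begin{equation}\label{eq:pi}
 \pi_*(y)=\sum_{I\in\sigmn}c_I\,\frac{\iota_I^*(y)}{\prod_{i\in I}u_i^I},
 \qquad c_I=\frac1{|H_I|}.
\end{equation}
This sum is a polynomial (\cite{HM}; see Proposition \ref{prop:poly}), and
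$p_*(y)\in\Q$ is by definition its value at the origin. Since $p_*$ vanishes
in all degrees other than $2n$, we have
$p_*(e^\xi x)=p_*(\xi^{n-k}x)/(n-k)!$ when $\xi$ has degree $2$ and $x$ has
degree $2k\le 2n$.

From now on $1\le k\le n$. For $J\in\sigmk$ let
$\omega_J\in\bigwedge^{n-k}M$ be the exterior product of a basis of $M_J$.
Choose $I\in\sigmn$ containing $J$. Let $f^J$ be the ring homomorphism from
$H_T^*(\Delta)_\Q$ to the symmetric algebra of $\bigwedge^{n-k+1}M_\Q$ given
by
\[
 f^J(x_i)=\iota_I^*(x_i)\wedge\omega_J .
\]
The product $u\wedge\omega_J$ depends only on the restriction of $u$ to
$N_J$, and is zero exactly when that restriction is zero. Hence $f^J$ does
not depend on $I$, and
\begin{equation}\label{eq:zero}
 f^J(x_i)=0\iff i\notin J.
\end{equation}

For an $(n-k+1)$-plane $E$ in $N_\Q$ let $w_E\in\bigwedge^{n-k+1}N_\Q$ be
the exterior product of a basis of $E$. The determinant pairing makes
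$f^J(x)$ a polynomial function on $\bigwedge^{n-k+1}N_\Q$. For
$x\in H_T^{2k}(\Delta)_\Q$ Hattori's coefficient is
\begin{equation}\label{eq:mu}
 \mu(x,J)(E)=\frac{f^J(x)(w_E)}{f^J(x_J)(w_E)}.
\end{equation}
The quotient is unchanged when $\omega_J$ or $w_E$ is rescaled.

We call $E$ \emph{generic} if the denominator in \eqref{eq:mu} is non-zero
for every $J\in\sigmk$. By \eqref{eq:zero} each denominator is a product of
non-zero linear forms, and the vectors $w_E$ span $\bigwedge^{n-k+1}N_\Q$.
So the generic planes form a dense Zariski open subset of the irreducible
variety $G_{n-k+1}(N_\Q)$ of all $(n-k+1)$-planes. Thus $\mu(x,J)$ belongs to
the function field $\Rat(G_{n-k+1}(N_\Q))_0$, and identities among these
functions may be tested on generic planes.

\begin{theo}[\cite{Ha1} Theorem 2.1]\label{theo:main}
For a complete simplicial fan $\Delta$ and all
$x\in H_T^{2k}(\Delta)_\Q$, $\xi\in H_T^2(\Delta)_\Q$, the identity
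\[
 p_*(e^\xi x)=\sum_{J\in\sigmk}\mu(x,J)\,p_*(e^\xi x_J)
\]
holds in $\Rat(G_{n-k+1}(N_\Q))_0$.
\end{theo}

The proof gives more. Theorem \ref{theo:main} is the constant term of an
identity between polynomials on $E$.

\begin{theo}\label{theo:equiv}
Let $\Delta$ and $x$ be as above, and let $E$ be generic. Then, for every
$y\in H_T^*(\Delta)_\Q$,
\begin{equation}\label{eq:equiv}
 \pi_*(yx)=\sum_{J\in\sigmk}\mu(x,J)(E)\,\pi_*(yx_J)\quad\text{on $E$}.
\end{equation}
\end{theo}

If $\sigma$ is the cone of $J$, then $\bar x_J$ is Poincar\'e dual to
$[V(\sigma)]/|H_J|$. So the next statement is an expression of the form
\eqref{eq:intro}.

\begin{coro}[\cite{Ha1} Corollary 2.3]\label{coro:main}
For $\Delta$ and $x$ as above,
\[
 \bar x=\sum_{J\in\sigmk}\mu(x,J)\,\bar x_J
 \quad\text{in }\Rat(G_{n-k+1}(N_\Q))_0\otimes_\Q H^{2k}(\Delta)_\Q.
\]
\end{coro}

\section{Proof of Theorems \ref{theo:main}, \ref{theo:equiv} and
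Corollary \ref{coro:main}}

Fix a generic $E$. For $J\in\sigmk$ define a vector $v_{E,J}\in N_\Q$ by
\[
 \la u,v_{E,J}\ra=\la u\wedge\omega_J,w_E\ra\qquad(u\in M_\Q).
\]
The right hand side is zero whenever $u$ annihilates $E$, so $v_{E,J}$ lies
in $E$. For $J\subset I\in\sigmn$ and $y\in H_T^*(\Delta)_\Q$ we have
\begin{equation}\label{eq:eval}
 \iota_I^*(y)(v_{E,J})=f^J(y)(w_E),
\end{equation}
because both sides are ring homomorphisms in $y$, and for $y=x_i$ they agree
by definition.

\begin{lemm}\label{lemm:interp}
For $x\in H_T^{2k}(\Delta)_\Q$ and $I\in\sigmn$,
\begin{equation}\label{eq:interp}
 \iota_I^*(x)=\sum_{J\in\sigmk}\mu(x,J)(E)\,\iota_I^*(x_J)
 \quad\text{on $E$}.
\end{equation}
\end{lemm}

\begin{proof}
The terms with $J\not\subset I$ are zero. Let $J$ and $J'$ be $k$-element
subsets of $I$. By \eqref{eq:eval} the value of $\iota_I^*(x_{J'})$ at
$v_{E,J}$ is $f^J(x_{J'})(w_E)$. This is zero for $J'\ne J$ by
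\eqref{eq:zero}, and non-zero for $J'=J$ since $E$ is generic. Hence the
$\binom nk$ forms $\iota_I^*(x_J)$, $J\subset I$, are linearly independent
on $E$.

The space of forms of degree $k$ in $n-k+1$ variables also has dimension
$\binom nk$. Therefore $\iota_I^*(x)=\sum_{J\subset I}a_J\iota_I^*(x_J)$ on
$E$ for some numbers $a_J$. Evaluation at $v_{E,J}$ gives
$f^J(x)(w_E)=a_Jf^J(x_J)(w_E)$, that is, $a_J=\mu(x,J)(E)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:equiv} and \ref{theo:main}]
No $u_i^I$ vanishes identically on $E$, since it is a factor of one of the
basis elements just found. So we may multiply \eqref{eq:interp} by
$c_I\,\iota_I^*(y)/\prod_{i\in I}u_i^I$ and sum over $I$. The result is
\eqref{eq:equiv}, as an identity of rational functions on $E$. Both sides
are polynomials, so they agree at every point of $E$. At the origin this
reads
\begin{equation}\label{eq:p}
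 p_*(yx)=\sum_{J\in\sigmk}\mu(x,J)(E)\,p_*(yx_J).
\end{equation}
Theorem \ref{theo:main} is the case $y=\xi^{n-k}/(n-k)!$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
As in \cite{Ha1} we use Poincar\'e duality. The ring $H^*(\Delta)_\Q$ is the
rational cohomology of the compact orbifold $X$, and $p_*$ induces
integration over $X$ (\cite{Ful} Chapter 5, \cite{HM}). Hence $\bar z=0$ as
soon as $p_*(yz)=0$ for all $y$. By \eqref{eq:p} this applies to
$z=x-\sum_J\mu(x,J)(E)x_J$.
\end{proof}

A proof of the corollary which does not use duality is given in Section 5.

\begin{rem}
The count explains why planes of dimension $n-k+1$ appear. On a larger
subspace the $\binom nk$ square-free monomials are too few to span the forms
of degree $k$, and on a smaller one they are too many to be independent. It
also characterizes the coefficients: the $\mu(x,J)(E)$ are the only numbers
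for which \eqref{eq:interp} holds for all $I$.
\end{rem}

\section{Multi-fans}

Multi-fans are due to Masuda \cite{Mas}, and their general theory is in
\cite{HM}. For our purposes a \emph{simplicial multi-fan} $\Delta$ in $N$,
with prescribed edge vectors, consists of the following data:
\begin{itemize}
\item a finite simplicial complex $\Sigma$ in which every simplex is
contained in a member of $\sigmn$;
\item vectors $v_i\in N$ for $i\in\sigmone$, not necessarily primitive, such
that $\{v_i\}_{i\in I}$ is a basis of $N_\Q$ for each $I\in\sigmn$;
\item a weight function $w:\sigmn\to\Z$.
\end{itemize}
The cones spanned by the simplices are allowed to overlap. The definitions
of Section 2 carry over with one change: in \eqref{eq:pi} one takes
$c_I=w(I)/|H_I|$.

\begin{defn}
The multi-fan $\Delta$ is \emph{complete} if, for every
$K\in\Sigma^{(n-1)}$ and a generator $\ell$ of $M_K$,
\begin{equation}\label{eq:wall}
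 \sum_{i:\ K\cup\{i\}\in\sigmn}w(K\cup\{i\})\,\sgn\la\ell,v_i\ra=0.
\end{equation}
\end{defn}

In the terminology of \cite{HM} and \cite{Ha1} this says that the
one-dimensional projected multi-fans are pre-complete. So a multi-fan which
is complete in their sense satisfies \eqref{eq:wall}. A complete fan, with
$w\equiv1$, satisfies it because each wall has one maximal cone on either
side.

The following known fact \cite{HM} is what allows one to define $p_*$. We
include the standard proof by cancellation of poles; for fans compare
\cite{Bri}.

\begin{prop}\label{prop:poly}
If $\Delta$ is complete, then $\pi_*(y)$ is a polynomial for every
$y\in H_T^*(\Delta)_\Q$.
\end{prop}

\begin{proof}
Each denominator in \eqref{eq:pi} is a product of pairwise non-proportional
linear forms. So $\pi_*(y)$ has at most simple poles, along finitely many
hyperplanes. Let $W=\ker\ell$ be one of them, with $\ell\in M$ primitive. It
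is enough to show that $\ell\,\pi_*(y)$ restricts to zero on $W$.

The term of $I$ contributes to this restriction only if $I=K\cup\{i\}$ with
$\{v_j\}_{j\in K}$ a basis of $W$, and $K$ is then determined by $I$. In
this case
\[
 u_i^I=\frac{\ell}{\la\ell,v_i\ra},\qquad
 |H_I|=|H_K|\,|\la\ell,v_i\ra|,
\]
the latter because $\ell$ identifies $N/N_K$ with $\Z$. On $W$ the form
$u_i^I$ is zero, and the forms $u_j^I$, $j\in K$, are the coordinates with
respect to $\{v_j\}_{j\in K}$. Hence the restriction $g_K$ of
$\iota_I^*(y)/\prod_{j\in K}u_j^I$ to $W$ does not depend on $i$. Summing
over those $K\in\Sigma^{(n-1)}$ which span $W$, we get
\[
 \bigl(\ell\,\pi_*(y)\bigr)\big|_W=\sum_K\frac{g_K}{|H_K|}
 \sum_{i:\ K\cup\{i\}\in\sigmn}w(K\cup\{i\})\,\sgn\la\ell,v_i\ra,
\]
which is zero by \eqref{eq:wall}.
\end{proof}

\section{Generalization}

We now state Hattori's theorem in its general form (\cite{Ha1} Theorem 5.1),
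together with the refinement.

\begin{theo}\label{theo:multimain}
For a complete simplicial multi-fan $\Delta$ with arbitrary prescribed edge
vectors, and all $x\in H_T^{2k}(\Delta)_\Q$, $\xi\in H_T^2(\Delta)_\Q$,
\[
 p_*(e^\xi x)=\sum_{J\in\sigmk}\mu(x,J)\,p_*(e^\xi x_J)
 \quad\text{in }\Rat(G_{n-k+1}(N_\Q))_0 .
\]
Moreover \eqref{eq:equiv} holds for every generic $E$ and every
$y\in H_T^*(\Delta)_\Q$.
\end{theo}

\begin{proof}
Lemma \ref{lemm:interp} concerns a single basis $\{v_i\}_{i\in I}$, so it
holds for any simplicial multi-fan. In the summation over $I$ the values of
the constants $c_I$ played no role. We used only that $\pi_*$ takes
polynomial values, which is Proposition \ref{prop:poly}.
\end{proof}

\begin{rem}
The formulas for the Ehrhart coefficients of polytopes and multi-polytopes
in \cite{Ha1} (Corollaries 2.2 and 5.2) are obtained there by taking for $x$
a component of the equivariant Todd class. That deduction needs no change.
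\end{rem}

We turn to Corollary \ref{coro:main}. For a multi-fan the ring
$H^*(\Delta)_\Q$ need not satisfy Poincar\'e duality. Accordingly, the
corollary is extended in \cite{Ha1} under the assumption that $\Sigma$ is
$\Q$-Gorenstein$^*$, and in \cite{Ha2} to the multi-fans of torus orbifolds
whose rational cohomology is generated in degree two. No such assumption is
needed, and neither is completeness. To see this we replace the dimension
count by the reduction to square-free monomials from the proof of \cite{PT}
Proposition 3, and then evaluate at $v_{E,J}$ as before. Let
$E^\perp\subset M_\Q$ denote the annihilator of $E$.

\begin{theo}\label{theo:multicoh}
Let $\Delta$ be any simplicial multi-fan and $x\in H_T^{2k}(\Delta)_\Q$. For
every generic $E$,
\[
 x\equiv\sum_{J\in\sigmk}\mu(x,J)(E)\,x_J
\]
modulo the ideal generated by $E^\perp$. In particular the conclusion of
Corollary \ref{coro:main} holds for $\Delta$.
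\end{theo}

\begin{proof}
First, $E\cap(N_K)_\Q=0$ for every $K\in\Sigma$ with $|K|<k$. Indeed, after
enlarging $K$ we may assume that $K=J\setminus\{j\}$ with $j\in J\in\sigmk$.
Then $f^J(x_j)$ is the exterior product of a basis of $(M_K)_\Q$. Its
pairing with $w_E$ is non-zero, so $M_K$ annihilates no non-zero vector of
$E$.

Now let $m$ be a non-zero monomial in $H_T^{2k}(\Delta)_\Q$ which is not
square-free, and let $K\in\Sigma$ be its support. Then $|K|<k$, and
$m=x_im'$ with $i\in K$ and $m'$ of the same support. By the first paragraph
there is a $u\in E^\perp$ with $\la u,v_i\ra=1$ and $\la u,v_j\ra=0$ for
$j\in K\setminus\{i\}$. Thus
\[
 m\equiv m-um'=-\sum_{j\notin K}\la u,v_j\ra\,x_jm',
\]
and the monomials on the right have larger support. Repeating this we reach
$x\equiv\sum_{J\in\sigmk}a_Jx_J$ with some $a_J\in\Q$.

Finally apply the homomorphism \eqref{eq:eval}. It kills $E^\perp$, because
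$\iota_I^*(u)=u$ and $v_{E,J}\in E$. It kills $x_{J'}$ for
$J'\in\sigmk$, $J'\ne J$, by \eqref{eq:zero}. Hence $a_J=\mu(x,J)(E)$.
\end{proof}

\end{document}
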